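\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Perfect powers in elliptic divisibility sequences]{A uniform theorem on perfect powers in elliptic divisibility sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(B_n)_{n\ge1}$ be the elliptic divisibility sequence attached to a point $P$ of infinite order on an elliptic curve $E/\Q$, and let $c$ be the least positive integer for which $cP$ is non-singular modulo every prime. We prove that if $n$ is a multiple of $4233600\,c$, then $B_n$ is not an $\ell$-th power for any $\ell\ge3$. There are no exceptional curves, points or exponents, and $P$ may be integral. In particular, every Mordell--Weil group over $\Q$ has an explicit subgroup of finite index in which no such power occurs as a denominator. The proof reduces the problem to the equation $x^\ell+y^\ell=2^az^\ell$, which does not involve $E$.

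We also show that, for fixed $\ell\ge3$, only finitely many triples $(E,P,n)$ with $60c\mid n$ give an $\ell$-th power.
\end{abstract}

\maketitle

\section{Introduction}
The perfect powers in a binary recurrence sequence are well understood, as the following two results illustrate.
\begin{itemize}
\item A non-degenerate binary recurrence contains finitely many perfect powers, by work of Peth\H{o} \cite{Petho} and of Shorey and Stewart \cite{ShoreyStewart}.
\item In the Fibonacci sequence the last perfect power is $144$, by a theorem of Bugeaud, Mignotte and Siksek \cite{BMS}.
\end{itemize}

Much less is known for elliptic divisibility sequences. Fix an elliptic curve $E/\Q$ together with a Weierstrass model
\begin{equation}\label{eqn:model}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in\Z,
\end{equation}
and a point $P\in E(\Q)$ of infinite order. Write $x(nP)=A_n/B_n^2$ in lowest terms, with $B_n\ge1$. Then $(B_n)_{n\ge1}$ is the \emph{elliptic divisibility sequence} of $P$. Everest, Reynolds and Stevens \cite{ERS} asked whether such a sequence can contain infinitely many perfect powers, and they settled the case of a fixed exponent by means of Faltings' theorem.

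\begin{theorem}[Everest, Reynolds and Stevens]\label{thm:ERS}
Given $E$, $P$ and $\ell\ge2$, the term $B_n$ is an $\ell$-th power for only finitely many $n$.
\end{theorem}

The exponent has since been bounded in several cases by the modular method. Reynolds \cite{Reynolds} did this when $B_1$ is divisible by $2$ or $3$, and also for the curves $y^2=x^3+d$ when $B_1>1$. Alfaraj \cite{Alfaraj} treated the curves $y^2=x(x^2+b)$ with $b>0$, again when $B_1>1$. For general models there is the following result \cite{NS}.

\begin{theorem}[Nowroozi and Siksek]\label{thm:NS}
The sequence $(B_n)_{n\ge1}$ contains finitely many perfect powers provided that
\begin{enumerate}[(i)]
\item $B_1>1$;
\item the discriminant of $E$ is positive;
\item $P$ lies on the identity component of $E(\R)$.
\end{enumerate}
\end{theorem}

Each of these theorems concerns one sequence at a time. The bound on the exponent depends on $E$ and $P$, and the appeal to Faltings' theorem leaves a finite set of exceptions that is not located. Perfect powers have been ruled out altogether for some special curves. The closest precedent for what follows is due to Reynolds \cite{ReynoldsCubic}: on a twisted Fermat cubic, if the point is three times a rational point and the first term is divisible by $6$, then an $\ell$-th power can occur only if $\ell$ divides the $2$-adic valuation of the first term. See also the examples in \cite{Reynolds}, and \cite{Bhakta,HLS,Kym} for products of terms.

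In this paper we rule out powers of exponent at least $3$ along an explicit arithmetic progression of indices, for all curves and all points. Write $E^0(\Q)$ for the set of rational points whose reduction on the model \eqref{eqn:model} is non-singular modulo every prime. It is a subgroup of finite index in $E(\Q)$. Throughout, $c$ denotes the order of $P$ in $E(\Q)/E^0(\Q)$. For a minimal model, $c$ divides the least common multiple of the Tamagawa numbers of $E$.

\begin{theorem}\label{thm:Main1}
Let $E/\Q$ be given by \eqref{eqn:model}, let $P\in E(\Q)$ have infinite order, and let $\ell\ge3$ be an integer. If $n$ is divisible by $4233600\,c$, then $B_n$ is not an $\ell$-th power.

More generally, if $k\ge1$ and $n$ is divisible by $2520\cdot1680^k\cdot c$, then $\ell\nmid v_p(B_n)$ for at least $k$ primes $p>7$.
\end{theorem}

\noindent\textbf{Remark.}
None of the hypotheses (i)--(iii) is needed. In particular $P$ may be an integral point. For a single sequence, the finiteness of the set of perfect powers with these indices follows from \cite{Reynolds}. The new assertion is that those of exponent at least $3$ do not occur at all, for a progression that depends on $E$ and $P$ only through $c$.

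\medskip

Since the theorem is uniform in $P$, it applies to Mordell--Weil groups of any rank.

\begin{corollary}\label{cor:main}
Let $E/\Q$ be given by \eqref{eqn:model}, and let $\ell\ge3$.
\begin{enumerate}[(a)]
\item Let $e$ be the exponent of $E(\Q)/E^0(\Q)$. If $Q\in 4233600\,e\cdot E(\Q)$ has infinite order and $x(Q)$ has denominator $B^2$ with $B\ge1$, then $B$ is not an $\ell$-th power.
\item Suppose that the model is minimal and $j(E)\in\Z$; the latter holds whenever $E$ has complex multiplication. Then, for every $P$, no term $B_n$ with $4233600\mid n$ is an $\ell$-th power.
\item Suppose that $P\in E^0(\Q)$ and $210\mid B_1$. If any term of the sequence is an $\ell$-th power, then
\[
\ell\le\max\bigl(v_2(B_8),\,v_3(B_1),\,v_5(B_1),\,v_7(B_1)\bigr).
\]
\end{enumerate}
\end{corollary}

The Frey curve in \cite{NS} is built from the $2$-torsion of $E$, so its field of definition and its conductor depend on $E$. We use instead three-term relations among the terms of the sequence, in which the coefficients of $E$ do not appear. These lead to Fermat equations over $\Q$, but there is an obstacle. The sequence $1,2,3,\dots$, which comes from the cuspidal cubic, satisfies all the relations. It supplies each of the Fermat equations with a solution for every exponent, and such a solution usually defeats the modular method. The main idea of the paper is to choose the relation so that this solution is $1+1=2$, which is the case handled by Darmon and Merel \cite{DM}. The choice is possible because
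\begin{equation}\label{eqn:harmonic}
\frac1{5^2}+\frac1{35^2}=\frac2{7^2}.
\end{equation}

Two simpler relations give a version of Theorem~\ref{thm:ERS}, for a much larger set of indices, in which the curve and the point may vary.

\begin{theorem}\label{thm:Main2}
Fix $\ell\ge3$. Up to isomorphism of the pair $(E,P)$ over $\Q$, there are only finitely many triples $(E,P,n)$ for which $60c\mid n$ and $B_n$ is an $\ell$-th power.
\end{theorem}

We do not answer the question of Everest, Reynolds and Stevens in full: our theorems say nothing about squares, or about indices outside these progressions. We return to this in Section~\ref{sec:final}.

Section~\ref{sec:background} collects the facts we need about valuations and division polynomials, and Section~\ref{sec:fermat} those about Fermat equations. In Section~\ref{sec:key} we state Proposition~\ref{prop:key} and deduce Theorem~\ref{thm:Main1} and Corollary~\ref{cor:main} from it. The proposition is proved in Section~\ref{sec:prop}, and Theorem~\ref{thm:Main2} in Section~\ref{sec:second}.

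\section{Background}\label{sec:background}

The next proposition holds for any integral model, minimal or not. It comes from the formal group of $E$; see \cite[Chapters IV and VII]{Silverman} or \cite[Chapter IV]{Streng}.

\begin{proposition}\label{prop:val}
Let $m$, $n$ be positive integers and let $p$ be a prime.
\begin{enumerate}[(i)]
\item There is a positive integer $r_p$ such that $p\mid B_n$ if and only if $r_p\mid n$. Moreover $B_n\mid B_{mn}$.
\item Suppose that $p\mid B_n$, and that $p$ or $m$ is odd. Then
\[
v_p(B_{mn})=v_p(B_n)+v_p(m).
\]
\end{enumerate}
\end{proposition}

We shall often use the following consequence: if $p\nmid m$, then
\begin{equation}\label{eqn:allornothing}
v_p(B_n)=0\qquad\text{or}\qquad v_p(B_n)=v_p(B_{mn}).
\end{equation}

Let $\psi_k$ be the $k$-th division polynomial of the model. Recall that $x(kR)=\phi_k(R)/\psi_k(R)^2$, where $\phi_k\in\Z[x]$ is monic of degree $k^2$ and $\psi_k^2\in\Z[x]$ has degree $k^2-1$. For $1\le i<j$ we have the classical identity
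\begin{equation}\label{eqn:difference}
x(iR)-x(jR)=\frac{\psi_{j-i}(R)\,\psi_{j+i}(R)}{\psi_i(R)^2\,\psi_j(R)^2},
\end{equation}
which is the source of Ward's recurrence \cite{Ward}.

\begin{lemma}\label{lem:relation}
Let $R\in E^0(\Q)$ have infinite order, and let $(b_k)_{k\ge1}$ be its elliptic divisibility sequence. There are integers $w_k=\pm b_k$ such that, for $1\le i<j$,
\begin{equation}\label{eqn:wdiff}
x(iR)-x(jR)=\frac{w_{j-i}\,w_{j+i}}{w_i^2\,w_j^2}.
\end{equation}
Consequently, for $1\le i<j<k$,
\begin{equation}\label{eqn:threeterm}
w_k^2\,w_{j-i}\,w_{j+i}+w_i^2\,w_{k-j}\,w_{k+j}=w_j^2\,w_{k-i}\,w_{k+i}.
\end{equation}
\end{lemma}

\begin{proof}
Write $x(R)=A/b_1^2$, and put $w_k=b_1^{k^2}\psi_k(R)$ and $\Phi_k=b_1^{2k^2}\phi_k(R)$. Then $w_k^2$ and $\Phi_k$ are integers, and $x(kR)=\Phi_k/w_k^2$. We claim that this fraction is in lowest terms. A prime dividing $b_1$ does not divide $\Phi_k$, as $\Phi_k\equiv A^{k^2}\pmod{b_1}$. For a prime $p\nmid b_1$, a theorem of Ayad \cite[Th\'eor\`eme A]{Ayad} says that $\phi_k(R)$ and $\psi_k(R)$ can both vanish modulo $p$ only if $R$ is singular modulo $p$. This proves the claim, so $w_k=\pm b_k$.

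As $(j-i)^2+(j+i)^2=2i^2+2j^2$, the powers of $b_1$ cancel on the right of \eqref{eqn:wdiff}, which therefore follows from \eqref{eqn:difference}. Adding \eqref{eqn:wdiff} for the pairs $(i,j)$ and $(j,k)$ and comparing with the pair $(i,k)$ gives \eqref{eqn:threeterm}.
\end{proof}

\section{Preliminaries on Generalised Fermat Equations}\label{sec:fermat}

All our use of modularity is contained in the following theorem.

\begin{theorem}[Wiles, Ribet, Darmon and Merel]\label{thm:fermat}
Let $\ell$ be an odd prime and let $0\le a<\ell$. If $x$, $y$, $z$ are non-zero pairwise coprime integers satisfying
\[
x^\ell+y^\ell=2^az^\ell,
\]
then $a=1$ and $\lvert xyz\rvert=1$.
\end{theorem}

The case $a=0$ is Fermat's Last Theorem \cite{Wiles}, the case $a=1$ is due to Darmon and Merel \cite[Main Theorem]{DM}, and the case $a\ge2$ to Ribet \cite[Theorem 3]{Ribet}. For $\ell=3$ all three cases go back to Euler and Legendre \cite[Chapter XXI]{Dickson}. Gy\H{o}ry \cite{Gyory} combined these results in the same way to study products of consecutive integers. We use them in the following form.

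\begin{lemma}\label{lem:denes}
Let $\ell\ge3$ be an integer. Let $\alpha$, $\beta$, $\gamma$ be non-zero integers with $\alpha+\beta=\gamma$, and suppose that
\[
v_p(\alpha)\equiv v_p(\beta)\equiv v_p(\gamma)\pmod{\ell}
\]
for every odd prime $p$. Then $\alpha/\beta\in\{1,-2,-1/2\}$.
\end{lemma}

\begin{proof}
Replacing $\ell$ by a divisor, we may assume that it is an odd prime or $4$. Dividing by $\gcd(\alpha,\beta)$, we may assume that $\alpha$, $\beta$, $\gamma$ are pairwise coprime. Their valuations at odd primes are then multiples of $\ell$, and exactly one of the three is even. It is enough to show that their absolute values are $1$, $1$, $2$ in some order.

If $\ell$ is odd, signs can be absorbed into $\ell$-th powers and Theorem~\ref{thm:fermat} applies. If $\ell=4$, we obtain $x^4\pm y^4=2^az^4$ with $x$, $y$, $z$ odd, positive and pairwise coprime, and $a\ge1$. By results of Fermat and Euler \cite[Chapter XXII]{Dickson}, a difference of two non-zero fourth powers is never a non-zero square or twice a non-zero square. So the sign is $+$, and reduction modulo $4$ gives $a=1$. Then $x=y=z=1$, by \cite[Main Theorem]{DM} with exponent $4$.
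\end{proof}

For Theorem~\ref{thm:Main2} we need the following consequence of Faltings' theorem \cite[Theorem 2]{DG}.

\begin{theorem}[Darmon and Granville]\label{thm:DG}
Let $A$, $B$, $C$ be non-zero integers, and let $r$, $s$, $t$ be positive integers with $1/r+1/s+1/t<1$. Then $Ax^r+By^s=Cz^t$ has only finitely many solutions in coprime integers.
\end{theorem}

\section{A Key Proposition and the Proof of Theorem~\ref{thm:Main1}}\label{sec:key}

Let $E$, $P$ and $(B_n)_{n\ge1}$ be as in the introduction. Call a positive integer $m$ \textbf{good} if
\begin{enumerate}[(G1)]
\item $mP\in E^0(\Q)$;
\item $15\mid B_m$;
\item either $7\mid B_m$ or $7\nmid B_{1680m}$.
\end{enumerate}

\begin{lemma}\label{lem:good}
Every multiple of $2520\,c$ is good. If the model is minimal and $j(E)\in\Z$, then every multiple of $2520$ is good.
\end{lemma}

\begin{proof}
Let $m=cm'$ with $2520\mid m'$. Condition (G1) is clear. For $q\in\{3,5,7\}$, let $r$ be the order of the reduction of $cP$ in the group of non-singular points over $\F_q$. That group has at most $q+1+2\sqrt q$ elements, so $r\le7$, $10$, $13$ for $q=3$, $5$, $7$ respectively. If $r\mid 2520$, then $q\mid B_m$. Otherwise $q=7$ and $r\in\{11,13\}$. In that case $r$ is coprime to $1680$, so $7\mid B_m$ if and only if $7\mid B_{1680m}$. This proves (G2) and (G3).

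Now suppose that the model is minimal, $j(E)\in\Z$ and $2520\mid m$. Every prime of bad reduction is additive, so its Tamagawa number is at most $4$ \cite[Theorem VII.6.1]{Silverman}. Hence $12P\in E^0(\Q)$, which gives (G1). If $q\in\{3,5,7\}$ is a prime of good reduction, the argument above applies at $q$ with $P$ in place of $cP$. If it is additive, the group of non-singular points has order $q$, so $q\mid B_{12q}$. As $12q\mid2520$, we get $q\mid B_m$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $m$ be good and let $\ell\ge3$ be an integer. Then there is a prime $p>7$ such that
\[
p\nmid B_m\qquad\text{and}\qquad\ell\nmid v_p(B_{1680m}).
\]
\end{proposition}

We postpone the proof to Section~\ref{sec:prop}.

\begin{proof}[Proof of Theorem~\ref{thm:Main1}]
Since $4233600=2520\cdot1680$, it is enough to prove the second assertion. For $0\le i\le k$ put $m_i=n/1680^i$. By Lemma~\ref{lem:good}, each $m_i$ is good. For $1\le i\le k$, Proposition~\ref{prop:key} gives a prime $p_i>7$ with
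\[
p_i\nmid B_{m_i},\qquad \ell\nmid v_{p_i}(B_{m_{i-1}}).
\]
In particular $p_i\mid B_{m_{i-1}}$. As $n/m_{i-1}$ is a power of $1680$, it is prime to $p_i$, and \eqref{eqn:allornothing} gives $v_{p_i}(B_n)=v_{p_i}(B_{m_{i-1}})$. Thus $\ell\nmid v_{p_i}(B_n)$. The primes are distinct, for if $i<j$ then $p_j\mid B_{m_{j-1}}\mid B_{m_i}$, whereas $p_i\nmid B_{m_i}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), write $Q=4233600\,eP$ and apply Theorem~\ref{thm:Main1} to $P$, noting that $c\mid e$. For (b), apply Lemma~\ref{lem:good} and Proposition~\ref{prop:key} to $m=n/1680$.

Under the hypotheses of (c), every positive integer is good. If $B_n$ is an $\ell$-th power, then Proposition~\ref{prop:key} shows that $n$ is not divisible by $1680=2^4\cdot3\cdot5\cdot7$. If some $q\in\{3,5,7\}$ does not divide $n$, then $\ell\le v_q(B_n)=v_q(B_1)$ by Proposition~\ref{prop:val}. Otherwise $n$ is an odd multiple of $2^j$ for some $j\le3$, and $\ell\le v_2(B_n)=v_2(B_{2^j})\le v_2(B_8)$.
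\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:prop}

For a point $R\in E(\Q)$ of infinite order, put
\begin{equation}\label{eqn:lambda}
\lambda(R)=\frac{x(5R)-x(7R)}{x(7R)-x(35R)}.
\end{equation}
This does not depend on the Weierstrass model. By \eqref{eqn:harmonic}, it tends to $1$ as $R$ tends to the identity. We shall show that a counterexample to the proposition forces $\lambda(mP)=\lambda(2mP)=1$. The following $5$-adic calculation shows that this cannot happen.

\begin{lemma}\label{lem:five}
Let $R\in E(\Q)$ have infinite order, and suppose that $v_5(x(R))<0$. Then
\begin{enumerate}[(a)]
\item $\lambda(R)\in1+5\Z_5$;
\item at least one of $\lambda(R)$ and $\lambda(2R)$ is different from $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Completing the square and the cube in \eqref{eqn:model} gives a model $y^2=x^3+ax+b$ with $a,b\in\Z[1/6]$. This translates $x$ by an element of $\Z[1/6]$, so on the new model we still have $v_5(x(R))\le-2$. We work with this model for the rest of the proof. Let
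\[
F=\psi_{35}^2\,\psi_2\,\psi_{12},\qquad G=\psi_5^2\,\psi_{28}\,\psi_{42}.
\]
By \eqref{eqn:difference} we have $\lambda(R)=F(R)/G(R)$ and
\begin{equation}\label{eqn:FG}
F(R)-G(R)=(\psi_5\psi_7\psi_{35})(R)^2\,\bigl(x(5R)-2x(7R)+x(35R)\bigr).
\end{equation}

For the moment regard $x$, $a$, $b$ as variables of weights $1$, $2$, $3$. Each of $F$ and $G$ has exactly two factors of even index, so it lies in $\Z[x,a,b]$. Both are homogeneous of weight $1297$, and in both the coefficient of $x^{1297}$ is
\[
35^2\cdot2\cdot12=5^2\cdot28\cdot42=29400.
\]
Put $X=a/x^2$ and $Y=b/x^3$. Then $F=x^{1297}f(X,Y)$ and $G=x^{1297}g(X,Y)$, where $f,g\in\Z[X,Y]$ have constant term $29400$. At the point $R$ we have
\begin{equation}\label{eqn:XY}
v_5(X)\ge4,\qquad v_5(Y)\ge6.
\end{equation}
Since $v_5(29400)=2$, part (a) follows.

For (b) we need the linear terms of $f-g$, and we may compute them over $\C$. There we have $x=\wp(z)$, where
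\[
\wp(z)=z^{-2}\Bigl(1-\frac a5z^4-\frac b7z^6+\cdots\Bigr).
\]
Here and below, dots stand for terms of total degree at least $2$ in $a$ and $b$. Thus $X=az^4+\cdots$ and $Y=bz^6+\cdots$. Now
\[
5^2-2\cdot7^2+35^2=1152,\qquad 5^4-2\cdot7^4+35^4=1496448,
\]
and so, using \eqref{eqn:harmonic},
\[
\frac{\wp(5z)-2\wp(7z)+\wp(35z)}{\wp(z)}=-\frac{1152}{5}X-\frac{1496448}{7}Y+\cdots.
\]
The leading term of $(\psi_5\psi_7\psi_{35})^2$ is $1225^2x^{1296}$. Hence, by \eqref{eqn:FG}, the linear part of $f-g$ is $e_1X+e_2Y$, where
\[
e_1=-2^7\cdot3^2\cdot5^3\cdot7^4,\qquad e_2=-2^7\cdot3^3\cdot5^4\cdot7^3\cdot433.
\]
We may therefore write
\[
f-g=X\,h_1(X,Y)+Y\,h_2(Y),
\]
where $h_1$ and $h_2$ have integer coefficients and constant terms $e_1$ and $e_2$. By \eqref{eqn:XY}, their values at $R$ satisfy $h_1\equiv e_1\pmod{5^4}$ and $h_2\equiv e_2\pmod{5^6}$. As $v_5(e_1)=3$ and $v_5(e_2)=4$, we conclude that $h_i\in e_i(1+5\Z_5)$ for $i=1$, $2$.

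Suppose that $\lambda(R)=1$, so that $Xh_1+Yh_2=0$ at $R$. The coefficients $a$ and $b$ are not both zero, and $h_1h_2\ne0$, so neither $a$ nor $b$ is zero. Hence
\[
x(R)=\frac ba\cdot\frac XY\;\in\;-\frac{be_2}{ae_1}\,(1+5\Z_5).
\]
The set on the right does not depend on $R$. The point $2R$ also satisfies the hypothesis of the lemma, so if $\lambda(2R)=1$ as well, then $x(2R)/x(R)\equiv1\pmod5$. But the duplication formula gives
\[
\frac{x(2R)}{x(R)}=\frac{1-2X-8Y+X^2}{4(1+X+Y)}\equiv-1\pmod5.
\]
This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Suppose that the proposition fails, so that
\begin{equation}\label{eqn:assume}
\ell\mid v_p(B_{1680m})\qquad\text{for all primes $p>7$ with $p\nmid B_m$.}
\end{equation}
Let $d\in\{1,2\}$ and put $R=dmP$. By (G1) we have $R\in E^0(\Q)$, so Lemma~\ref{lem:relation} applies, with $w_k=\pm B_{kdm}$. Let
\[
\alpha=w_{35}^2\,w_2\,w_{12},\qquad \beta=w_5^2\,w_{28}\,w_{42},\qquad \gamma=w_7^2\,w_{30}\,w_{40}.
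\]
The case $(i,j,k)=(5,7,35)$ of \eqref{eqn:threeterm} says that $\alpha+\beta=\gamma$, and \eqref{eqn:wdiff} gives $\alpha/\beta=\lambda(R)$. Every index $k$ that occurs in $\alpha$, $\beta$ or $\gamma$ divides $840$. Thus $kdm$ divides $1680m$, and the quotient divides $1680$.

We claim that $v_p(\alpha)\equiv v_p(\beta)\equiv v_p(\gamma)\pmod\ell$ for every odd prime $p$. There are three cases.
\begin{itemize}
\item Suppose that $p\mid B_m$. Then $p\mid w_1$, and Proposition~\ref{prop:val} gives $v_p(w_k)=v_p(w_1)+v_p(k)$ for all $k$. Each of $\alpha$, $\beta$, $\gamma$ is a product of four terms, and the products of their indices are $29400$, $29400$ and $2\cdot29400$. So all three valuations equal $4v_p(w_1)+v_p(29400)$.
\item Suppose that $p\nmid B_m$ and $p\le7$. By (G2) and (G3) we have $p=7$ and $p\nmid B_{1680m}$. So all three valuations are zero.
\item Suppose that $p\nmid B_m$ and $p>7$. By \eqref{eqn:allornothing}, for each $k\mid840$ the valuation $v_p(w_k)$ is either $0$ or $v_p(B_{1680m})$. By \eqref{eqn:assume}, all three valuations are multiples of $\ell$.
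\end{itemize}
This proves the claim, and Lemma~\ref{lem:denes} gives $\lambda(R)\in\{1,-2,-1/2\}$.

By (G2) we have $v_5(x(R))<0$, so $\lambda(R)\equiv1\pmod5$ by Lemma~\ref{lem:five}(a). As $-2\equiv3$ and $-1/2\equiv2\pmod5$, it follows that $\lambda(R)=1$. This holds for both values of $d$. Hence $\lambda(mP)=\lambda(2mP)=1$, contrary to Lemma~\ref{lem:five}(b).
\end{proof}

\section{Proof of Theorem~\ref{thm:Main2}}\label{sec:second}

A pair consisting of an elliptic curve and a point depends on two parameters. We show that two of the relations \eqref{eqn:threeterm} confine both parameters to a finite set.

\begin{proof}[Proof of Theorem~\ref{thm:Main2}]
Suppose that $60c\mid n$ and that $B_n$ is an $\ell$-th power. Put $R=(n/60)P$, which lies in $E^0(\Q)$, and let $w_k$ be as in Lemma~\ref{lem:relation}. Then $w_{60}=\pm B_n$. The cases $(1,2,3)$ and $(1,2,4)$ of \eqref{eqn:threeterm} are
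\begin{align}
w_1w_3^3+w_1^3w_5&=w_2^3w_4,\label{eqn:first}\\
w_1w_3w_4^2+w_1^2w_2w_6&=w_2^2w_3w_5.\label{eqn:second}
\end{align}
Let $p>5$ be a prime dividing $w_1w_2\cdots w_6$, let $r\le6$ be the least index with $p\mid w_r$, and let $v=v_p(w_{60})$. Then $\ell\mid v$. For $k\le6$, Proposition~\ref{prop:val} and \eqref{eqn:allornothing} show that $v_p(w_k)$ equals $v$ if $r\mid k$, and is zero otherwise. The valuations of the three terms in each relation, divided by $v$, are therefore as follows.
\[
\begin{array}{c|cccccc}
r&1&2&3&4&5&6\\\hline
\eqref{eqn:first}&(4,4,4)&(0,0,4)&(3,0,0)&(0,0,1)&(0,1,0)&(0,0,0)\\
\eqref{eqn:second}&(4,4,4)&(2,2,2)&(1,1,1)&(2,0,0)&(0,0,1)&(0,1,0)
\end{array}
\]
After removing the common factor from each relation, we obtain solutions in non-zero coprime integers to equations
\[
Ax^{3\ell}+By^\ell=Cz^\ell,\qquad A'x^{2\ell}+B'y^\ell=C'z^\ell.
\]
The six coefficients may be taken of the form $\pm2^i3^j5^k$ with $0\le i,j,k<3\ell$. Since $\ell\ge3$, both $7/(3\ell)$ and $5/(2\ell)$ are less than $1$, so Theorem~\ref{thm:DG} applies. Hence the ratios
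\[
\mu=\frac{w_1w_3^3}{w_2^3w_4}=\frac{x(R)-x(2R)}{x(R)-x(3R)},\qquad
\nu=\frac{w_1w_3w_4^2}{w_2^2w_3w_5}=\frac{x(R)-x(2R)}{x(R)-x(4R)}
\]
lie in a finite set that depends only on $\ell$.

These ratios do not depend on the model. As $R$ has infinite order, the pair $(E,R)$ is isomorphic over $\Q$ to one in Tate normal form,
\[
y^2+(1-t)xy-sy=x^3-sx^2,\qquad R=(0,0).
\]
On this model $x(2R)=s$, $x(3R)=t$ and $x(4R)=s(s-t)/t^2$. Thus $\mu=s/t$ and $\nu=t^2/(s-t)$, which gives $t=\nu(\mu-1)$ and $s=\mu t$. So there are finitely many possibilities for $(E,R)$ up to isomorphism. For each of them $E(\Q)$ is finitely generated and $R$ has infinite order, so the equation $(n/60)P=R$ has only finitely many solutions $(P,n)$.
\end{proof}

\section{Final Remarks}\label{sec:final}

\subsection*{Effectivity}
Theorem~\ref{thm:Main1} and Corollary~\ref{cor:main} are explicit, and their proofs use neither Theorem~\ref{thm:ERS} nor the existence of primitive divisors. Theorem~\ref{thm:Main2} is ineffective, because Theorem~\ref{thm:DG} is. We do not claim that the constant $4233600$ is the best possible. The factor $840$ is the least common multiple of the indices in the relation, a further factor $2$ comes from Lemma~\ref{lem:five}(b), and the factor $2520$ comes from Lemma~\ref{lem:good}.

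\subsection*{The restriction on the exponent}
Lemma~\ref{lem:denes} is false for $\ell=2$, since the conic $x^2+y^2=2z^2$ has infinitely many rational points. The method therefore gives no information about squares.

\subsection*{The restriction on the index}
A statement that is uniform in $E$ needs some condition on $n$. For any $u\ge3$ and any $\ell$, the point $P=(0,0)$ on $y^2+u^\ell y=x^3+x$ has infinite order, with $c=1$ and $B_2=u^\ell$.

Our argument uses the fact that, when $B_n$ is a perfect power, the terms whose indices divide $n$ are close to being perfect powers. It gives nothing when $n$ is prime. In particular we do not settle the question of Everest, Reynolds and Stevens for integral points and prime indices. A positive answer would follow from the $abc$ conjecture. A proof of Vojta's conjecture has very recently been announced (see \cite[Section 1.4]{Turcas}), but we have not seen it, and nothing in this paper depends on it.

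\begin{thebibliography}{99}

\bibitem{Alfaraj}
A. Alfaraj.
On the finiteness of perfect powers in elliptic divisibility sequences.
\emph{J. Th\'eor. Nombres Bordeaux}, 35(1):247--258, 2023.

\bibitem{Ayad}
M. Ayad.
Points $S$-entiers des courbes elliptiques.
\emph{Manuscripta Math.}, 76:305--324, 1992.

\bibitem{Bhakta}
S. Bhakta.
Perfect powers in the product of denominators of elliptic curves.
arXiv:2606.00466, 2026.

\bibitem{BMS}
Y. Bugeaud, M. Mignotte, and S. Siksek.
Classical and modular approaches to exponential Diophantine equations. I. Fibonacci and Lucas perfect powers.
\emph{Ann. of Math. (2)}, 163(3):969--1018, 2006.

\bibitem{DG}
H. Darmon and A. Granville.
On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$.
\emph{Bull. London Math. Soc.}, 27(6):513--543, 1995.

\bibitem{DM}
H. Darmon and L. Merel.
Winding quotients and some variants of Fermat's last theorem.
\emph{J. Reine Angew. Math.}, 490:81--100, 1997.

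\bibitem{Dickson}
L. E. Dickson.
\emph{History of the theory of numbers. Vol. II: Diophantine analysis}.
Carnegie Institution of Washington, 1920.

\bibitem{ERS}
G. Everest, J. Reynolds, and S. Stevens.
On the denominators of rational points on elliptic curves.
\emph{Bull. Lond. Math. Soc.}, 39(5):762--770, 2007.

\bibitem{Gyory}
K. Gy\H{o}ry.
On the Diophantine equation $n(n+1)\cdots(n+k-1)=bx^l$.
\emph{Acta Arith.}, 83(1):87--92, 1998.

\bibitem{HLS}
L. Hajdu, S. Laishram, and M. Szikszai.
Perfect powers in products of terms of elliptic divisibility sequences.
\emph{Bull. Aust. Math. Soc.}, 94(3):395--404, 2016.

\bibitem{Kym}
D. Kym.
Power products in elliptic divisibility sequences and prime-incidence obstructions.
arXiv:2605.25797, 2026.

\bibitem{NS}
M. Nowroozi and S. Siksek.
Perfect powers in elliptic divisibility sequences.
arXiv:2312.08997, 2023.

\bibitem{Petho}
A. Peth\H{o}.
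Perfect powers in second order linear recurrences.
\emph{J. Number Theory}, 15(1):5--13, 1982.

\bibitem{ReynoldsCubic}
J. Reynolds.
Perfect powers generated by the twisted Fermat cubic.
arXiv:1102.2793, 2011.

\bibitem{Reynolds}
J. Reynolds.
Perfect powers in elliptic divisibility sequences.
\emph{J. Number Theory}, 132(5):998--1015, 2012.

\bibitem{Ribet}
K. A. Ribet.
On the equation $a^p+2^\alpha b^p+c^p=0$.
\emph{Acta Arith.}, 79(1):7--16, 1997.

\bibitem{ShoreyStewart}
T. N. Shorey and C. L. Stewart.
On the Diophantine equation $ax^{2t}+bx^ty+cy^2=d$ and pure powers in recurrence sequences.
\emph{Math. Scand.}, 52(1):24--36, 1983.

\bibitem{Silverman}
J. H. Silverman.
\emph{The arithmetic of elliptic curves}.
Graduate Texts in Mathematics 106. Springer, second edition, 2009.

\bibitem{Streng}
M. Streng.
Elliptic divisibility sequences with complex multiplication.
Master's thesis, Universiteit Utrecht, 2006.

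\bibitem{Turcas}
G. C. \c{T}urca\c{s}.
On Serre's uniformity question and the Bombieri--Lang conjecture.
arXiv:2612.13015, 2026.

\bibitem{Ward}
M. Ward.
Memoir on elliptic divisibility sequences.
\emph{Amer. J. Math.}, 70:31--74, 1948.

\bibitem{Wiles}
A. Wiles.
Modular elliptic curves and Fermat's last theorem.
\emph{Ann. of Math. (2)}, 141(3):443--551, 1995.

\end{thebibliography}
\end{document}
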